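\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\UU}{\mathcal U}
\newcommand{\Wl}{W^s_{\mathrm{loc}}(F_*)}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Limit laws for the geometry of area-preserving maps]{Limit laws for the geometry of period doubling Cantor sets of area-preserving maps}
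\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaidashev and Lilja stated that bounded and unbounded geometry both occupy positive measure in the standard covers of the period doubling Cantor set of an infinitely renormalizable area-preserving map.

We prove that the geometry of these covers has a universal limit law. A proportion $\fp\in(0,1)$ of the pieces degenerates, all at one exponential rate, and the rest have bounded geometry. We then show that this degeneration belongs to the covers only. In the Cantor set itself, the proportion of pieces with geometry worse than $D$ is $O(D^{-c})$, uniformly in the scale.
\end{abstract}

\maketitle

\section{Introduction}

A cascade of period doubling bifurcations ends at a map with an invariant Cantor set, on which the dynamics is the dyadic adding machine. For unimodal maps, renormalization describes this set at all scales. In particular its geometry is \emph{bounded}: two sibling pieces of the $n$-th cover have diameters comparable to the distance between them, uniformly in $n$.

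In dimension two this can fail. For strongly dissipative H\'enon-like maps, de Carvalho, Lyubich and Martens found unbounded geometry \cite{CLM}. Lyubich and Martens showed that the one-dimensional geometry nevertheless survives on a set of pieces whose measure tends to one \cite{LM}.

Area-preserving maps have their own renormalization fixed point $F_*$, constructed by Eckmann, Koch and Wittwer \cite{EKW}. The maps in its local stable manifold have a period doubling Cantor set \cite{GJ1}. Any two of these sets are smoothly conjugate \cite{GJM}, and none lies on a smooth curve \cite{St}. Each is covered by topological discs, the \emph{pieces}, which are generated by the renormalization microscope. The main theorem of Gaidashev and Lilja \cite{GL} states that the pieces with bounded geometry and those with unbounded geometry both have measure bounded away from zero.

That statement does not say what happens to the remaining pieces, or whether the two proportions converge. Nor does it say whether the unbounded geometry is a property of the Cantor set or only of the discs that cover it. We answer these questions.

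\bigskip
\noindent{\bf Dichotomy for the Pieces.} {\it The geometry of the pieces converges in distribution to a universal law. There are $\fp\in(0,1)$ and $g>0$ such that, asymptotically, a proportion $1-\fp$ of the pieces of level $n$ has bounded geometry, and for the remaining proportion $\fp$ the ratio of diameter to distance is $2^{gn+o(n)}$.}

\bigskip
\noindent{\bf Probabilistic Bounded Geometry of the Cantor Set.} {\it If each piece is replaced by its intersection with the Cantor set, there is again a universal limit law, but now the unbounded geometry has measure zero. At every level, the measure of the pieces whose geometry is not $D$-bounded is at most $CD^{-c}$.}
\bigskip

Theorem A in Section \ref{sec:A} and Theorem B in Section \ref{sec:B} give the precise formulations. The two results are compatible because, with positive probability, two sibling parts of the Cantor set interlace along a thin needle without coming close to each other. Any connected sets containing them must then nearly touch.

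The rate $2^g$ is less than $2.31$, whereas \cite[Theorem B]{GL} asserts degeneration on positive measure at every rate up to $4.07$. The discrepancy comes from a derivative estimate in \cite{GL} which cannot hold as stated; see Remark \ref{rem:GL}. We use none of the derivative estimates along orbits from that paper. Our proofs are analytic but, as in \cite{GJM,GL}, they rest on published computer-assisted facts about $F_*$, which are listed in Sections \ref{sec:prelim} and \ref{sec:micro}. We do not compute $\fp$, $g$ or the best exponent $c$.

We read the address of a piece backwards, as in Sullivan's theory of scaling functions \cite{Su}. A long branch of the microscope then collapses the plane along a random foliation, and the geometry is read off from the projections along it. The collapse is proved with Ledrappier's invariance principle \cite{Le}, applied through holonomies as in \cite{BGV}. For Theorem B we show that the direction of the foliation is spread over a set of larger dimension than the set of secants of the Cantor set. This follows the entropy growth scheme of Hochman \cite{Ho} and Hochman--Solomyak \cite{HS}. Their Diophantine hypothesis is replaced here by the nonlinearity of $F_*$, in the spirit of Ren--Shen \cite{RS}. The connection between separation of projections and fine geometry appears, for self-affine sets, in \cite{BKY}.

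\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. The letters $C,c$ denote positive constants, which may depend on the map and on parameters already fixed.

\subsection{Renormalization}
We work in the setting of \cite[\S2]{GL}, which comes from \cite{EKW,GJ2}. The maps are real-analytic area-preserving twist maps, reversible with respect to $T(x,u)=(x,-u)$. Each has the form
\[
F:(x,-s(y,x))\mapsto(y,s(x,y)),
\]
where the derivative $s_1=\partial_1s$ is symmetric. The renormalization is $RF=\Lambda_F^{-1}\circ F^2\circ\Lambda_F$, where $\Lambda_F$ is a diagonal linear map depending analytically on $F$. It has a hyperbolic fixed point $F_*$. For $F\in\Wl$, the maps $R^nF$ converge to $F_*$ exponentially fast on a complex domain.

From now on $s$ and $\Lambda=\operatorname{diag}(\lambda,\mu)$ belong to $F_*$. The function $s$ is holomorphic on the bidisc $|x|,|y|<1.75$, and $s(1,0)=0$. The midpoint function $z(x,y)$ is holomorphic on the same bidisc and is defined by
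\begin{equation}\label{mid}
s(\lambda x,z)+s(\lambda y,z)=0,\qquad z(0,1)=1.
\end{equation}

\subsection{Bounds on the fixed point}
As in \cite{GL}, the bounds published in \cite{EKW,GJ2}, and here also in \cite{Ga}, are all taken to refer to the one fixed point $F_*$. By \cite[Theorem 1]{GJ2},
\begin{equation}\label{lm}
-0.2489<\lambda<-0.2488,\qquad 0.0611<\mu<0.0612 .
\end{equation}
Put $\hat s=s/s(0,0)$. By the rigorous bound in the first remark after Main Theorem 1 of \cite{Ga},
\begin{equation}\label{ball}
\hat s(x,y)=\sum_{i=0}^6x^ig_i(y)+\sum_{i,j\ge0}r_{ij}x^iy^j,\qquad \sum|r_{ij}|\,1.75^{i+j}<0.0037,
\end{equation}
where the $g_i$ are the cubic polynomials tabulated in \cite[\S5]{Ga}. The table shows that, for $0.8\le y\le1.1$ and up to an error $0.0002$,
\begin{align*}
g_0(y)&=1-0.2430y-0.8776y^2-0.0015y^3,\\
g_1(y)&=-1.0276+0.0587y-0.0056y^2+0.0006y^3,
\end{align*}
and that $|g_i(y)|\le4\cdot10^{-i}$ for $2\le i\le6$. Hence, for such $y$ and $|x|\le0.28$,
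\begin{equation}\label{num}
\begin{gathered}
|\hat s-g_0-xg_1|<0.007,\qquad|\hat s_1-g_1|<0.026,\\
-0.985<g_1<-0.968,\qquad g_0(0.8)>0.24,\qquad g_0(1.1)<-0.33 .
\end{gathered}
\end{equation}

\section{The Cantor set}

\subsection{The microscope and the pieces}\label{sec:micro}
Let $F\in\Wl$. Put $\psi^F_0=\Lambda_F$ and $\psi^F_1=F\circ\Lambda_F$, and for $w\in\{0,1\}^n$ put
\[
\Psi^F_w=\psi^F_{w_1}\circ\psi^{RF}_{w_2}\circ\dots\circ\psi^{R^{n-1}F}_{w_n}.
\]
We use the following facts from \cite[\S\S2--3]{GJM} and \cite[\S3]{GL}. There are disjoint closed topological discs $B_0(F),B_1(F)$, depending continuously on $F$, whose union $B(F)$ satisfies $\psi_i^F(B(RF))\subset B_i(F)$. There is $\theta<1$ such that, uniformly in $F$,
\begin{equation}\label{contr}
\|D\Psi^F_w\|\le C\theta^n\ \text{ on }B(R^nF),\qquad\diam\Psi_w^F(B(R^nF))\le C\theta^n .
\end{equation}
The pieces $B_{wi}=\Psi^F_w(B_i(R^nF))$ shrink to a Cantor set $\CC_F$, on which $F$ is the adding machine. The origin, called the tip, has address $00\dots$. The invariant measure $\nu_F$ gives mass $2^{-|w|}$ to $\CC_w=\CC_F\cap B_w$. As in \cite{GL}, the discs $B_0(F_*)$ and $B_1(F_*)$ are horizontally separated, that is, they have disjoint projections to the $x$-axis. This last property is used only to prove $\fp<1$.

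We omit $F$ from the notation when $F=F_*$. After increasing $\theta$, the bounds \eqref{contr} persist on complex neighbourhoods of a fixed size. So there is a complex neighbourhood $\UU$ of $B$ on which they hold for $F_*$, and also for $F$ once $n$ is large. We put $U=\UU\cap\R^2$. By \eqref{contr}, the two halves of $\CC_{R^nF}$ converge to those of $\CC$ exponentially fast in the Hausdorff metric.

\begin{definition}
For $w\in\{0,1\}^n$, let $G(w)$ be the least $D\ge1$ such that
\[
D^{-1}\le\frac{\diam B_{wi}}{\dist(B_{w0},B_{w1})}\le D,\qquad i=0,1 .
\]
Define $\Gamma(w)$ in the same way with $\CC_{w0},\CC_{w1}$ in place of $B_{w0},B_{w1}$.
\end{definition}

Thus $G(w)\le D$ is the condition of $D$-bounded geometry in \cite{GL}, imposed on one pair of pieces.

\subsection{The microscope in twist coordinates}
Use the coordinates $x$ and $y=x\circ F_*$. The tip is then $(0,1)$, and the fixed point equation gives
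\begin{equation}\label{xy}
\psi_0(x,y)=(\lambda x,z(x,y)),\qquad\psi_1(x,y)=(z(x,y),\lambda y).
\end{equation}
Write $z_1,z_2$ for the partial derivatives of $z$.

\begin{lemma}\label{lem:z}
On $\CC$ we have $0.056<z_1,z_2<0.067$.
\end{lemma}

\begin{proof}
If $x\in[-0.28,1.1]$ then $\lambda x\in[-0.274,0.07]$, and \eqref{num} gives $\hat s(\lambda x,0.8)>0>\hat s(\lambda x,1.1)$. By \eqref{mid} and continuity, $0.8<z<1.1$ on the square $[-0.28,1.1]^2$. This square contains the tip and is mapped into itself by \eqref{xy}. So each point of $\CC$ has one coordinate in $[-0.28,0.07]$ and the other in $[0.8,1.1]$. By \eqref{num} and the symmetry of $s_1$, we get $-1.011<\hat s_1<-0.942$ on $\CC$.

Both $\psi_i$ multiply the form $dx\wedge du=-s_1\,dx\wedge dy$ by $\lambda\mu$. Therefore $z_1=\mu s_1/(s_1\circ\psi_1)$ and $z_2=\mu s_1/(s_1\circ\psi_0)$. These lie between $\mu/1.08$ and $1.08\mu$.
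\end{proof}

\begin{lemma}\label{lem:moment}
For $p\in\CC$ we have $2^{-n}\sum_{|w|=n}\|D\Psi_w(p)\|^2\le C\cdot0.035^n$. For $r<1$, the set $\CC$ is covered by $Cr^{-d}$ sets of diameter at most $r$, where $d=0.414$.
\end{lemma}

\begin{proof}
Let $V=(a,b)$ be a tangent vector in the coordinates $(x,y)$. Put $A=a+b$, $A'=a-b$, and
\[
Q(V)=a^2+b^2+ab/5=0.55A^2+0.45A'^2 .
\]
The images of $V$ are $(\lambda a,\zeta)$ and $(\zeta,\lambda b)$, where $\zeta=z_1a+z_2b$. By Lemma \ref{lem:z}, $\zeta=mA+m'A'$ with $0.056<m<0.067$ and $|m'|<0.0055$. The mean of $Q$ over the two images is
\[
\tfrac14\lambda^2(A^2+A'^2)+\zeta^2+\tfrac1{10}\lambda A\zeta\le0.01833A^2+0.00061|AA'|+0.01554A'^2 .
\]
This is at most $0.035\,Q(V)=0.01925A^2+0.01575A'^2$, because $0.00061^2<4\cdot0.00092\cdot0.00021$. The first claim follows by iteration.

Since $2\cdot0.035^{d/2}<1$, we can choose $\rho>0.035$ with $2\rho^{d/2}<1$. Fix $l$ with $C\cdot0.035^l<\rho^l$. If $|w'|=l$ and $p\in\CC_w$, then $\diam\CC_{w'w}\le(\|D\Psi_{w'}(p)\|+o(1))\diam\CC_w$ as $|w|\to\infty$. So the mean of $(\diam\CC_w)^2$ over $|w|=n$ is $O(\rho^n)$. By Jensen's inequality, the sum of $(\diam\CC_w)^d$ over all words is finite. Hence at most $Cr^{-d}$ words have $\diam\CC_w>r$, and their children of diameter at most $r$ cover $\CC$.
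\end{proof}

\subsection{Absence of invariant fields}
For line fields, the next lemma is closely related to Str\"angberg's theorem \cite{St}; compare also \cite[\S9]{CLM}.

\begin{lemma}\label{lem:nofield}
There is no continuous family $(m_p)_{p\in\CC}$ of probability measures on $\R P^1$ with $D\psi_i(p)m_p=m_{\psi_ip}$ for $i=0,1$. In particular there is no continuous invariant line field.
\end{lemma}

\begin{proof}
At the tip, $m_0$ is $\Lambda$-invariant, so it is carried by the horizontal and vertical lines.

Suppose the vertical line $\ker dx$ has mass $c>0$. Since $m_p=\Lambda^{-n}m_{\Lambda^np}$ and $\Lambda^{-1}$ attracts to the vertical, $m_p(\ker dx)\ge c$ for all $p$. Pulling back, we see that $m_0$ has atoms at the kernels of $dx$, of $d(x\circ\psi_1)=dz$, and of $d(x\circ\psi_1\circ\psi_0)=\lambda z_1dx+z_2dz$. These three lines are distinct, a contradiction.

So $m_0$ is the point mass at the horizontal line. The points $\Psi_w(0)$ are dense, so every $m_p$ is a point mass, at a line $W(p)$. This line is never vertical, for otherwise $W(\Lambda^np)$ would be vertical for all $n$. The relations $F_*\circ\Psi_{1^k0}=\Psi_{0^k1}$ and continuity show that $W$ is $DF_*$-invariant. Hence $W(p)\neq\ker dy$ as well.

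It follows that the sign of $dx\cdot dy$ on $W(p)$ is locally constant. Let $q$ be the $\nu$-measure of the set where it is negative. By \eqref{xy}, $\lambda<0$ and $z_1,z_2>0$, a positive sign at $p$ gives negative signs at both $\psi_0p$ and $\psi_1p$. A negative sign at $p$ gives a negative sign at exactly one of them. Thus $q=(1-q)+q/2$, so $q=2/3$. But a finite union of sets $\CC_w$ has dyadic measure.
\end{proof}

\begin{corollary}\label{cor:zariski}
Let $f$ be real-analytic on an open disc which meets $\CC$. If $f$ vanishes at the points of $\CC$ in the disc, then $f\equiv0$.
\end{corollary}

\begin{proof}
Otherwise some partial derivative of $f$ vanishes on these points and has nonzero gradient at one of them. Then some $\CC_w$ lies on a smooth curve, and hence so does $\CC=\Psi_w^{-1}(\CC_w)$. Its tangent lines along $\CC$ are limits of secants of $\CC$, so they form a continuous invariant line field.
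\end{proof}

\section{Expansion and contraction in the pieces}

\subsection{Random branches}
Let $\PP$ be the uniform Bernoulli measure on $\{0,1\}^{\mathbb N}$ and let $\sigma$ be the shift. For a sequence $\omega$ put $f_j=\psi_{\omega_j}$ and $\Phi_j=f_j\circ\dots\circ f_1$. Letters are thus listed in the order of application, which is the reverse of their order in $\Psi_w$. Finite words in this order are written $\bu,\bv$, and $\Phi_\bu$ is the corresponding map.

Let $\Xi=\CC\times S^1$. For $\xi=(p,e)\in\Xi$ put $p_j=\Phi_j(p)$ and $D\Phi_j(p)e=L_je_j$, where $L_j>0$ and $|e_j|=1$. Then $(p_j,e_j)$ is a Markov chain on $\Xi$. In the oriented orthonormal frames that begin with $e$ and $e_j$,
\[
D\Phi_j(p)=L_j\begin{pmatrix}1&-b_j\\0&a_j\end{pmatrix},\qquad a_j=\frac{\det D\Phi_j}{L_j^2}.
\]
For a word $\bu$ we denote the final state by $\xi_\bu=(p_\bu,e_\bu)$ and the coefficients by $L(\xi,\bu)$, $a(\xi,\bu)$, $b(\xi,\bu)$. The coefficients $L$ and $a$ are multiplicative, and $b(\xi,\bu\bv)=b(\xi,\bu)+a(\xi,\bu)b(\xi_\bu,\bv)$.

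We also use this notation in the \emph{perturbed case}. Here $F\in\Wl$, $n$ is large, $p=0$, and $f_j=\psi_{\omega_j}^{R^{n-j}F}$ for $1\le j\le n$. Then $\Phi_n=\Psi^F_{\omega_n\dots\omega_1}$. In both cases $\det D\Phi_j$ is constant in space and comparable to $(\lambda\mu)^j$.

The map $(p,\omega)\mapsto(\psi_{\omega_1}p,\sigma\omega)$ with the measure $\nu\times\PP$ is a two-sided Bernoulli shift. Let $\chi_1\ge\chi_2$ be the Lyapunov exponents of the cocycle $D\psi_{\omega_1}(p)$ over it, and put
\[
g=\chi_1-\chi_2 .
\]
We have $\chi_1+\chi_2=\log|\lambda\mu|$, and Lemma \ref{lem:moment} gives $2\chi_1\le\log0.035$. Hence
\begin{equation}\label{gbound}
2^g\le0.035/0.0152<2.303,\qquad g<1.204,\qquad 2d<\min\{1,1/g\}.
\end{equation}

The \emph{exponent} of a stationary measure of the chain is the corresponding mean of $\log L_1$. By Oseledets' theorem, an ergodic stationary measure has exponent $\chi_1$ or $\chi_2$. Given $\eps>0$, let $K=K(\xi,\omega)$ be the least number $K\ge2$ such that
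\[
|\log L_j-j\chi_1|\le\eps j+\log K\quad\text{for all }j
\]
(for all $j\le n$ in the perturbed case). The next lemma is Breiman's argument \cite{Br}.

\begin{lemma}\label{lem:LD}
Suppose that every stationary measure has exponent $\chi_1$. Then for each $\eps>0$, uniformly in $\xi$ and $n$,
\begin{equation}\label{LD}
\PP(|\log L_j-j\chi_1|>\eps j)\le C2^{-cj},\qquad\PP(K>D)\le CD^{-c}.
\end{equation}
\end{lemma}

\begin{proof}
Limits of time averages of the distributions of the chain are stationary, whatever the initial states. So $l^{-1}\E\log L_l\to\chi_1$ uniformly in $\xi$. Fix $l$ for which the error is less than $\eps/4$, and cut $\omega$ into blocks of length $l$. Given the past, each block adds to $\log L$ a bounded amount whose mean is within $\eps l/2$ of $l\chi_1$. By continuity this also holds in the perturbed case, except for a bounded number of final blocks. Azuma's inequality gives the first bound. Summing it over $j\ge c\log D$ gives the second.
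\end{proof}

\subsection{The exponents are distinct}
We use Ledrappier's theorem \cite{Le} in the form of \cite[Theorem 7.2]{Vi}. Let $A(\omega)\in GL_2(\R)$ be measurable, with $\log\|A^{\pm1}\|$ integrable and with equal exponents over $\sigma$. Then any invariant probability measure $\int\delta_\omega\times m_\omega\,d\PP$ of the projective cocycle satisfies $A(\omega)m_\omega=m_{\sigma\omega}$ almost surely.

\begin{proposition}\label{prop:gap}
We have $g>0$.
\end{proposition}

\begin{proof}
Suppose $g=0$. Then Lemma \ref{lem:LD} applies. Let $M_j=D\Phi_j(0)$. Applying the lemma to two basis vectors gives $\|M_j\|\|M_j^{-1}\|\le CK^22^{2\eps j}$, where $K$ has a polynomial tail and $2^{2\eps}\theta<1$. Consecutive terms of the sequence $M_j^{-1}D\Phi_j(p)$ differ by a left factor $I+O(\theta^j\|M_j\|\|M_j^{-1}\|)$. The sequence therefore converges, uniformly in $p\in\CC$, to a matrix $h_\omega(p)$. Estimating the first $O(\log K)$ factors trivially, we get $\log\|h_\omega(p)^{\pm1}\|=O(\log K)$.

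By construction,
\[
A(\omega)=h_{\sigma\omega}(\psi_{\omega_1}p)\,D\psi_{\omega_1}(p)\,h_\omega(p)^{-1}
\]
does not depend on $p$. It satisfies the integrability condition and has equal exponents.

Take a stationary measure and write its image in $\CC\times\R P^1$ as $\int\delta_p\times m_p\,d\nu$. Since $\psi_0\CC$ and $\psi_1\CC$ are disjoint, $D\psi_i(p)m_p=m_{\psi_ip}$ almost everywhere. The measures $\tilde m_\omega=\int h_\omega(p)m_p\,d\nu(p)$ are the fibres of an $A$-invariant measure. Ledrappier's theorem, iterated along a word $\bu$, gives
\[
\tilde m_\tau=\int h_\tau(\Phi_\bu p)\,m_{\Phi_\bu p}\,d\nu(p)
\]
for almost every $\tau$ and all $\bu$. Thus $h_\tau(p)m_p$ has the same average over every $\CC_w$. Fixing a typical $\tau$, we obtain $m_p=h_\tau(p)^{-1}\tilde m_\tau$ almost everywhere. The right side is continuous in $p$, which contradicts Lemma \ref{lem:nofield}.
\end{proof}

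\subsection{Collapse of a long branch}
Fix $\eps<g/4$ with $2^{8\eps}\theta<1$ in the definition of $K$. We write $A\lesssim A'$ for $A\le K^CA'$. Let $\pi_m(q)$ be the component of $(\Phi_m(q)-p_m)/L_m$ along $e_m$. It is holomorphic on $\UU$.

\begin{lemma}\label{lem:flat}
Suppose $K<\infty$. The following hold for $k\le m$, also in the perturbed case.
\begin{itemize}
\item[a)] On $\UU$ we have $|\pi_m|\lesssim1$, $|\pi_m-\pi_k|\lesssim2^{-ck}$, and $|\Phi_m-p_m-L_m\pi_me_m|\lesssim2^{-cm}L_m$.
\item[b)] On $U$ we have $|d\pi_m|\gtrsim1$.
\item[c)] For $q,q'\in U$ we have $|\Phi_mq-\Phi_mq'|\gtrsim|a_m|L_m|q-q'|$. If $\pi_m(q)=\pi_m(q')$, the reverse inequality holds as well.
\end{itemize}
\end{lemma}

\begin{proof}
Work in the moving frames. The derivative along the orbit of $p$ from time $j$ to time $m$, multiplied by $L_j/L_m$, is
\[
A_{j,m}=\begin{pmatrix}1&-(b_m-b_j)/a_j\\0&a_m/a_j\end{pmatrix}.
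\]
The definition of $K$ gives $|a_m/a_j|\le CK^42^{4\eps j}2^{-(g-2\eps)(m-j)}$. Since $|b_{i+1}-b_i|\le C|a_i|$, it follows that $\|A_{j,m}\|\le CK^42^{4\eps j}$.

Put $k_0=\lceil C_1\log K\rceil$ with $C_1$ large. The first $k_0$ steps are bi-Lipschitz with constant $K^C$, so the claims are trivial for $m\le k_0$. For $j\ge k_0$, the set $\Phi_j(\UU)$ lies within $C\theta^j$ of $p_j$. Let $V_j$ be either a secant $(\Phi_jq-\Phi_jq')/L_j$ or a tangent vector $D\Phi_j(q)V/L_j$. By the mean value formula,
\[
V_{j+1}=(A_{j,j+1}+E_j)V_j,\qquad\|E_j\|\le C\theta^j .
\]
So $V_m=X_mV_{k_0}$, where
\[
X_m=A_{k_0,m}+\sum_{j=k_0}^{m-1}A_{j+1,m}E_jX_j .
\]
For large $C_1$ the quantity $K^8(2^{8\eps}\theta)^{k_0}$ is small, and induction gives $\|X_m-A_{k_0,m}\|\le1/2$. Thus $\|X_m\|\lesssim1$, and the first row of $X_m$ has norm at least $1/2$. This proves b).

By the same formula, the second row of $X_m$ is $\lesssim|a_m/a_{k_0}|+\sum_j|a_m/a_{j+1}|\theta^j\lesssim2^{-cm}$. By the one-step recursion, the first rows of $X_{m+1}$ and $X_m$ then differ by $\lesssim2^{-cm}$. Taking $q'=p$ gives a).

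Finally, $|\det X_m|$ is comparable to $|a_m/a_{k_0}|$. For any invertible $2\times2$ matrix $X$ we have $|XV|\ge|\det X||V|/\|X\|$. If the first component of $XV$ vanishes, then $|XV|$ equals $|\det X||V|$ divided by the norm of the first row of $X$. This proves c).
\end{proof}

\begin{proposition}
Every stationary measure has exponent $\chi_1$. Hence \eqref{LD} holds.
\end{proposition}

\begin{proof}
By Oseledets' theorem there is a $\xi$ with $K(\xi,\omega)<\infty$ almost surely. By Lemma \ref{lem:flat} and Cauchy's estimates, $\pi=\lim\pi_m$ exists, the line field $\ker d\pi$ is continuous on $\CC$, and every vector outside it has exponent $\chi_1$. Suppose that an ergodic stationary measure has exponent $\chi_2$. By Fubini's theorem it is carried by $\ker d\pi$ for a typical fixed $\omega$. Stationarity makes this line field invariant, contrary to Lemma \ref{lem:nofield}.
\end{proof}

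So for every $\xi$ the limits $\pi_{\xi,\omega}=\lim\pi_m$ and $t(\xi,\omega)=\lim b_m$ exist almost surely. In the frame at $\xi$ we have $d\pi_{\xi,\omega}(p)=(1,-t(\xi,\omega))$. Moreover $|t|\lesssim1$, and
\begin{equation}\label{cocycle}
\pi_{\xi,\bu\tau}=\frac{\pi_{\xi_\bu,\tau}\circ\Phi_\bu}{L(\xi,\bu)},\qquad t(\xi,\bu\tau)=b(\xi,\bu)+a(\xi,\bu)\,t(\xi_\bu,\tau).
\end{equation}
By Lemma \ref{lem:flat}\,a), a change of $\xi$ almost surely changes $\pi_{\xi,\omega}$ by an affine map of $\R$. So the analytic line field $W_\omega=\ker d\pi_{\xi,\omega}$ does not depend on $\xi$. Since $d\pi_{\xi,\omega}(p)e=1$,
\begin{equation}\label{noatom}
\text{for every }p\in\CC,\text{ the law of }W_\omega(p)\text{ has no atoms.}
\end{equation}

By Cauchy's estimates, the first two derivatives of $\Phi_j/L_j$ and of $\pi_{\xi,\omega}$ are $\lesssim1$ near $B$. Hence, if $\xi'$ is at distance $\delta\le K^{-C}$ from $\xi$, then for all prefixes $\bv$ of $\omega$,
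\begin{equation}\label{stab}
\dist(\xi_\bv,\xi'_\bv)+\Bigl|\frac{a(\xi',\bv)}{a(\xi,\bv)}-1\Bigr|+|t(\xi',\omega)-t(\xi,\omega)|\lesssim\delta .
\end{equation}

Let $\xi_*$ be the tip with the horizontal vector $(1,0)$, and put $\pi_\omega=\pi_{\xi_*,\omega}$.

\begin{proposition}\label{prop:pert}
Consider the perturbed case with initial state $\xi_*$. Outside a set of $\omega$ of probability $C2^{-cn}$, we have on a fixed real neighbourhood of $B$
\[
|\pi_n-\pi_\omega|\le2^{-cn},\qquad|\Psi^F_{\omega_n\dots\omega_1}-p_n-L_n\pi_\omega e_n|\le2^{-cn}L_n .
\]
\end{proposition}

\begin{proof}
Let $k=\lfloor\delta n\rfloor$ with $\delta$ small. The first $k$ perturbed maps are exponentially close in $n$ to the unperturbed ones. So the two versions of $\pi_k$ differ by at most $C^k2^{-cn}$, which is exponentially small. Now apply Lemma \ref{lem:flat}\,a) to both sequences of maps, and use \eqref{LD} to bound both constants $K$ by a small power of $2^n$.
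\end{proof}

\section{Bounded and unbounded geometry}\label{sec:A}

The sets $I_i(\omega)=\pi_\omega(B_i)$ are nondegenerate closed intervals. We say that they \emph{overlap} if their interiors meet.

\begin{lemma}\label{lem:touch}
Almost surely $I_0$ and $I_1$ either overlap or are disjoint. Both cases have positive probability.
\end{lemma}

\begin{proof}
Suppose that the intervals meet in a single point with positive probability. By martingale convergence there are words $\bu_k$, of length tending to infinity, such that this happens for $\omega=\bu_k\tau$ on a set of $\tau$ of probability greater than $1-2^{-k}$. We may assume that $\Phi_{\bu_k}(B)$ converges to a point $p\in\CC$. By the Borel--Cantelli lemma and \eqref{noatom}, there are $\tau_1,\tau_2,\tau_3$ for which it happens for all large $k$, and for which the forms $\beta_j=d\pi_{\tau_j}(p)$ are pairwise independent.

Pass to a subsequence and change the signs of the $\pi_{\tau_j}$ as needed. Then $\pi_{\tau_j}(q)-\pi_{\tau_j}(q')$ is nonnegative on $\Phi_{\bu_k}(B_0)\times\Phi_{\bu_k}(B_1)$ and vanishes at some pair, and the unit vectors along $q-q'$ for these pairs converge to a vector $V_j$. In the limit $\beta_j(V_j)=0$, and $\beta_i(V_j)\ge0$ for all $i$. So the planar convex cone $\bigcap_i\{\beta_i\ge0\}$ has three pairwise independent vectors on its boundary, which is impossible.

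Next, by \eqref{cocycle} and $\mu<|\lambda|$,
\begin{equation}\label{tox}
\pi_{0^m\tau}=\lambda^{-m}\pi_\tau\circ\Lambda^m\longrightarrow x\qquad(m\to\infty),
\end{equation}
uniformly on $B$ and on any set of $\tau$ on which $K$ is bounded. Since $B_0$ and $B_1$ are horizontally separated, the intervals are disjoint with positive probability.

For overlap we use the pair $\CC_{10},\CC_{11}$, which is also the source of unbounded geometry near the tip in \cite{GL}. Reversibility gives $TF_*^k(0)=F_*^{-k}(0)$, so $T\CC_{10}=\CC_{11}$. These two sets therefore have the same $x$-projection, which is not a point by Corollary \ref{cor:zariski}. By \eqref{tox}, for large $m$ and a set of $\tau$ of positive probability, the convex hulls of $\pi_{0^m\tau}(\CC_{10})$ and $\pi_{0^m\tau}(\CC_{11})$ overlap. Since $\pi_{10^m\tau}$ is an affine function of $\pi_{0^m\tau}\circ\psi_1$, the intervals $I_0,I_1$ overlap for $\omega=10^m\tau$.
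\end{proof}

\begin{thmA}
There is a probability measure $\vartheta$ on $[1,\infty]$, with $0<\fp:=\vartheta(\{\infty\})<1$, such that the following holds for every $F\in\Wl$.
\begin{itemize}
\item[1)] Let $w$ be uniformly distributed in $\{0,1\}^n$. As $n\to\infty$, the law of $G(w)$ converges weakly to $\vartheta$, and the law of $\frac1n\log G(w)$ converges weakly to
\[
(1-\fp)\,\delta_0+\fp\,\delta_g .
\]
Here $g$ is the gap between the Lyapunov exponents of the microscope, and $1<2^g<2.31$.
\item[2)] For $\nu_F$-almost every point, with address $w_1w_2\dots$, the sequences $G(w_1\dots w_n)$ and $\frac1n\log G(w_1\dots w_n)$ are equidistributed with respect to these two laws.
\end{itemize}
\end{thmA}

\begin{proof}
Put $G_n(\omega)=G(\omega_n\dots\omega_1)$. By Proposition \ref{prop:pert}, the Borel--Cantelli lemma and $B_i(R^nF)\to B_i$, we have almost surely, for $w=\omega_n\dots\omega_1$,
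\[
\frac{\diam B_{wi}}{L_n}\to|I_i|,\qquad\frac{\dist(B_{w0},B_{w1})}{L_n}\to\dist(I_0,I_1).
\]
So $G_n$ converges almost surely to a limit $G_\infty(\omega)\in[1,\infty]$ which does not depend on $F$. Let $\vartheta$ be its law. The limit is finite exactly when $I_0$ and $I_1$ are disjoint, so $0<\fp<1$ by Lemma \ref{lem:touch}.

If $G_\infty=\infty$, then almost surely $I_0$ and $I_1$ overlap. In that case the intervals $\pi_n(B_0(R^nF))$ and $\pi_n(B_1(R^nF))$ meet for all large $n$. Lemma \ref{lem:flat}\,c) shows that $\dist(B_{w0},B_{w1})$ equals $|a_n|L_n$ up to a factor $K^C$. By \eqref{LD}, almost surely $\log K=O(\log n)$ and $\log|a_n|=-gn+o(n)$. Hence $\frac1n\log G_n\to g$. Together with \eqref{gbound} and Proposition \ref{prop:gap}, this proves 1).

For 2), extend the address to a two-sided Bernoulli sequence. Then $G(w_1\dots w_n)=G_n(w_nw_{n-1}\dots)$. Maker's theorem \cite{Ma} says that if uniformly bounded functions $\varphi_n$ converge almost everywhere to $\varphi$, and $S$ is ergodic, then the averages of $\varphi_n\circ S^n$ converge almost everywhere to $\int\varphi$. Apply it to continuous test functions of $G_n$ and of $\frac1n\log G_n$.
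\end{proof}

\begin{remark}\label{rem:GL}
By Theorem A, the measure of the pieces with $\diam B_{wi}>\gamma^n\dist(B_{w0},B_{w1})$ tends to $\fp$ if $1<\gamma<2^g$, and to $0$ if $\gamma>2^g$. So the range $\gamma<|\lambda|/\mu\approx4.07$ in \cite[Theorem B]{GL} is too large. The proofs in \cite{GL} rely on Lemma 4.3 there. With the number of iterates fixed and the level tending to infinity, that lemma would give $\sup_i\|DF_*^i(0)\|<\infty$. However, $DF_*^{2^j}(0)=\Lambda^jDF_*(0)\Lambda^{-j}$ has the entry $(\lambda/\mu)^j\partial_uy(0)$, which is unbounded by the twist condition. Theorem A gives an independent proof of the coexistence statement of \cite{GL}.

The law $\vartheta$ depends on the discs $B_0(F_*),B_1(F_*)$. The proof of Lemma \ref{lem:touch} shows that no choice of connected pieces makes $\fp$ vanish.
\end{remark}

\section{Ergodic properties of the derivative cocycle}

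In this section $F=F_*$. We show that the slope $t_\xi=t(\xi,\cdot)$ has the largest dimension that its entropy allows.

For a real random variable $Y$ and integers $0\le i\le j$, put $Y^{(i)}=\lfloor2^iY\rfloor$ and $H_i^j(Y)=H(Y^{(j)}\mid Y^{(i)})$, where $H$ is Shannon entropy. Define
\[
\alpha=\liminf_{N\to\infty}\ \inf_{\xi\in\Xi}\ \frac1NH_0^N(t_\xi).
\]

\begin{theorem}\label{thm:dim}
We have $\alpha\ge\min\{1,1/g\}$.
\end{theorem}

\subsection{Nonlinearity}
The first step shows that cross-ratios of the lines $W_\tau(p)$ determine the point $p$ locally.

\begin{lemma}\label{lem:cross}
For each $\eta>0$ there are $M\in4\mathbb N$ and $\varrho>0$ with the following property. Let $p\in\CC$ and let $\tau_1,\dots,\tau_M$ be independent. With probability greater than $1-\eta$, on the disc of radius $\varrho$ about $p$, the lines $W_{\tau_j}$ make angles at least $\varrho$ with each other, and the vector $\mathbf c$ of the cross-ratios of the $M/4$ consecutive quadruples satisfies $|\mathbf c(q)-\mathbf c(q')|\ge\varrho|q-q'|$.
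\end{lemma}

\begin{proof}
By \eqref{noatom}, the cross-ratio of four independent fields $W_\tau$ is almost surely analytic near any given $p\in\CC$. Let $N(p)\subset\R^2$ be the subspace of vectors which almost surely annihilate its differential at $p$. The graph of $N$ is closed. Conditioning all four sequences to begin with the letter $i$, we see from \eqref{cocycle} that $D\psi_i(p)N(p)\subset N(\psi_ip)$. So the sets $\{\dim N\ge1\}$ and $\{\dim N=2\}$ are closed and invariant under both $\psi_i$. Each is therefore empty or equal to $\CC$, and $\dim N$ is constant. By Lemma \ref{lem:nofield} it is not $1$.

Suppose it is $2$. By Corollary \ref{cor:zariski}, almost every cross-ratio is constant near the tip. In the coordinates $(x,u)$, write $W_\tau=\R\,(\phi_\tau,1)$ near the tip. Fixing three typical sequences, we find an analytic family of M\"obius maps $\mathcal M_p$, with $\mathcal M_0=\mathrm{id}$, such that $\phi_\tau(p)=\mathcal M_p(\phi_\tau(0))$ as germs, for almost every $\tau$. Put $\kappa=\mu/\lambda$. Since $\phi_{0\tau}=\kappa\,\phi_\tau\circ\Lambda$, we get $\mathcal M_{\Lambda p}(\phi)=\kappa^{-1}\mathcal M_p(\kappa\phi)$. Writing $\mathcal M_p(\phi)=(A_1\phi+A_2)/(A_3\phi+1)$, this reads
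\[
A_1\circ\Lambda=A_1,\qquad A_2\circ\Lambda=\kappa^{-1}A_2,\qquad A_3\circ\Lambda=\kappa A_3 .
\]
By \eqref{lm} we have $\mu<\lambda^2<|\kappa|<|\lambda|$, so neither $\kappa$ nor $\kappa^{-1}$ has the form $\lambda^i\mu^j$ with $i,j\ge0$. Comparing Taylor coefficients gives $\mathcal M_p=\mathrm{id}$. Thus almost every $W_\tau$ is constant near the tip.

Take three typical $\tau$ with distinct lines at the tip. For large $m$, the three fields $W_{0^m\tau}$ are constant near $\psi_1(0)$, and their pull-backs $W_{10^m\tau}$ are constant near $0$. So near the tip $D\psi_1$ is constant up to a scalar, and hence constant, because its determinant is. Then $F_*$ is affine on an open set. So $s$ is affine, contrary to \eqref{ball}.

Hence $N(p)=0$ for all $p\in\CC$. The differentials at $p$ of independent cross-ratios therefore span the cotangent plane with probability tending to $1$ as $M\to\infty$. Spanning is an open condition in $p$, so by compactness one $M$ serves for all $p$. A second compactness argument gives a uniform $\varrho$.
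\end{proof}

\subsection{Growth of entropy under convolution}
We use the following standard properties, also in conditional form. The quantity $H_i^j$ lies in $[0,j-i]$ and is additive over adjacent ranges. Conditioning on a variable $S$ does not increase it, and decreases it by at most $H(S)$. It changes by $O(1)$ under translation, and under multiplication by a factor bounded away from $0$ and $\infty$. It changes by $O(1)+\eps(j-i)$ if $Y$ is altered by at most $2^{-j}$ outside an event of probability $\eps$. Finally,
\begin{equation}\label{ent}
H(Y^{(0)})\le O(1)+2\,\E\log(2+|Y|),\qquad H_0^k(Y)=\frac1m\sum_{i=1}^kH_i^{i+m}(Y)+O(m).
\end{equation}
By \eqref{LD}, $\E\log(2+|t_\xi|)$ is bounded uniformly in $\xi$.

Condition on the shortest prefix $\bv$ of $\omega$ with $|a(\xi,\bv)|\le2^{-i}$. Then $C_0^{-1}\le2^i|a(\xi,\bv)|\le1$ for a constant $C_0$. By \eqref{cocycle} and the definition of $\alpha$,
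\begin{equation}\label{lower}
H_i^{i+m}(t_\xi)\ge(\alpha-o(1))\,m\qquad(m\to\infty),
\end{equation}
uniformly in $\xi$ and $i\ge0$.

Hochman's inverse theorem \cite[Theorem 2.7]{Ho} implies the following. Given $\eps>0$ and $m$, there is $\delta_0>0$ such that the next statement holds for all large $k$. If $X,Y$ are independent with values in $[0,1]$ and $H((X+Y)^{(k)})<H(X^{(k)})+\delta_0k$, then there are disjoint sets $I,J\subset\{1,\dots,k\}$ with $|I\cup J|>(1-\eps)k$ and
\[
H_i^{i+m}(X)\ge(1-2\eps)m\quad(i\in I),\qquad H_i^{i+m}(Y)\le2\eps m\quad(i\in J).
\]

\begin{lemma}\label{lem:gain}
Suppose $\alpha<1$ and let $\eta>0$. There is $\delta>0$ such that, as $k\to\infty$,
\[
H_0^k(Y+\beta t_\xi)\ge(\alpha-o(1))k+\delta\bigl(H_0^k(Y)-\eta k\bigr),
\]
uniformly in $\xi$, in $C_0^{-1}\le|\beta|\le1$, and in variables $Y$ independent of $t_\xi$.
\end{lemma}

\begin{proof}
Conditioning on $Y$ and using \eqref{lower} gives the lower bound $(\alpha-o(1))k$. So it suffices to prove the lower bound $(\alpha+\delta)k$ when $H_0^k(Y)\ge\eta k$.

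Choose $\eps$ much smaller than $\eta(1-\alpha)$, then $m$ large, and then $\delta_0$ from the inverse theorem. Let $X$ be $\beta t_\xi$ conditioned on $|\beta t_\xi|\le R$. Here $R$ is a power of $2$, so large that the excluded probability $\eps_1$ is much smaller than $\eta\eps$ and $\eta\delta_0$. By \eqref{lower}, $H_i^{i+m}(X)\ge(\alpha-3\eps)m$ for all $i\ge0$, and $H_0^k(X)\ge(\alpha-2\eps_1)k$ for large $k$.

Let $Y'$ be $Y$ conditioned on a value of $Y^{(0)}$. With probability at least $\eta/2$ we have $H_0^k(Y')\ge\eta k/2$. In that case apply the inverse theorem to $X$ and $Y'$, after rescaling by $2R$ and translating. One possibility is that $H_0^k(X+Y')\ge H_0^k(X)+\delta_0k/2$. Otherwise the sets $I,J$ exist. Then \eqref{ent} for $Y'$ gives $|I|\ge\eta k/4$, and \eqref{ent} for $X$ gives $H_0^k(X)\ge(\alpha+\eta(1-\alpha)/8)k$.

For every value of $Y^{(0)}$ we also have $H_0^k(X+Y')\ge H_0^k(X)-O(1)$. Averaging over $Y^{(0)}$, and removing the conditioning on $X$ at a cost of at most $\eps_1k$, proves the lemma.
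\end{proof}

\subsection{Proof of Theorem \ref{thm:dim}}
Suppose that $\alpha<1$ and $\alpha g<1$, and put $\eta_0=(1-\alpha g)/4$. Take $M$ and $\varrho$ from Lemma \ref{lem:cross} for $\eta_0$. All estimates below are uniform in $\xi$.

Write $\omega=\bu\tau$ with $|\bu|=\ell$ large, and put $t=t(\xi,\bu\tau)$. By \eqref{LD} there is an integer $N_0=g\ell+o(\ell)$ such that $|a(\xi,\bu)|\ge2^{1-N_0}$ with probability $1-o(1)$. Put $N=C_2\ell$, where $C_2$ is a large integer. Divide the words $\bu$ into classes on which $\xi_\bu$ and $\log|a(\xi,\bu)|$ vary by at most $1/\ell$. Polynomially many classes suffice, so the class $S$ of $\bu$ has entropy $O(\log\ell)$.

\medskip
\noindent{\it Step 1) The slope reveals the word.} We claim that
\begin{equation}\label{reveal}
(1-\eta_0)\ell\le H_0^{N_0}(t)+M\,H_{N_0}^N(t\mid\tau)+o(\ell).
\end{equation}
Let $\tau_1,\dots,\tau_M$ be independent of each other and of $\bu$, and put $t_j=t(\xi,\bu\tau_j)$. Call $\bu$ \emph{good} if the conclusion of Lemma \ref{lem:cross} holds at $p_\bu$. This has probability greater than $1-\eta_0$. By \eqref{cocycle}, the cross-ratios of the $t_j$ form the vector $\mathbf c(p_\bu)$. For good $\bu$ these cross-ratios are $O(\varrho^{-2})$, and the $t_j$ are $\varrho2^{-C\ell}$-separated. So the integers $t_j^{(N)}$ determine $\mathbf c(p_\bu)$ up to $O(2^{C\ell-N})$.

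Consequently, two good words $\bu,\bu'$ in one class with the same $t_j^{(N)}$ satisfy $|p_\bu-p_{\bu'}|=O(2^{C\ell-N})$. On the other hand, distinct words give points in different pieces of level $\ell$, and these are at distance at least $2^{-C\ell}$. For large $C_2$ we conclude that $\bu=\bu'$. Hence the entropy of $\bu$, given all the $\tau_j$ and $t_j^{(N)}$, is at most $\eta_0\ell+o(\ell)$. As $H(\bu)=\ell$, we get
\[
(1-\eta_0)\ell\le H\bigl(t_1^{(N_0)},\dots,t_M^{(N_0)}\bigr)+M\,H_{N_0}^N(t\mid\tau)+o(\ell).
\]
By \eqref{cocycle} and \eqref{LD}, $\E\log(2+2^{N_0}|t_j-t_1|)=o(\ell)$. So by \eqref{ent} the first term on the right is $H_0^{N_0}(t)+o(\ell)$, and \eqref{reveal} follows.

\medskip
\noindent{\it Step 2) Revealed entropy increases the dimension.} Let $\eta=\eta_0/(2MC_2)$ and take $\delta$ from Lemma \ref{lem:gain}. We claim that
\begin{equation}\label{increase}
H_{N_0}^N(t)\ge\alpha(N-N_0)+\delta\bigl(H_{N_0}^N(t\mid\tau)-\eta N\bigr)-o(\ell).
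\end{equation}
Fix a large $k$ and a scale $i\ge N_0$. Choose a representative $\bu_0$ of each class, and put $a_0=a(\xi,\bu_0)$ and $\xi'=\xi_{\bu_0}$. Except on classes of total probability $o(1)$, we have $|a_0|\ge2^{-N_0}$. Write $\tau=\bv\tau'$, where $\bv$ is the shortest prefix with $|a_0\,a(\xi',\bv)|\le2^{-i}$, and put
\[
Y=b(\xi,\bu\bv),\qquad X=a_0\,a(\xi',\bv)\,t(\xi'_\bv,\tau').
\]
Apply \eqref{stab} first to the pair $\xi',\xi_\bu$ along $\tau$, and then to the pair $\xi'_\bv,\xi_{\bu\bv}$ along $\tau'$. The two constants $K$ involved satisfy \eqref{LD}. Together with \eqref{cocycle}, this gives $|t-Y-X|\le2^{-i-k}$ with probability $1-o(1)$ as $\ell\to\infty$, uniformly in $i$.

Given $(S,\bv)$, the variables $Y$ and $X$ are independent, and $2^iX$ has the form $\beta t_{\xi'_\bv}$ of Lemma \ref{lem:gain}. Given $(S,\tau)$, the variable $X$ is constant, and $Y$ has the same law as it has given $(S,\bv)$. So, up to errors $O(1)+o(1)k$,
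\[
H_i^{i+k}(t)\ge H_i^{i+k}(Y+X\mid S,\bv),\qquad H_i^{i+k}(t\mid S,\tau)=H_i^{i+k}(Y\mid S,\bv).
\]
Apply Lemma \ref{lem:gain} and sum over $i=N_0,N_0+k,\dots$. Since $H(S)=o(\ell)$ and $k$ is arbitrarily large, we obtain \eqref{increase}.

\medskip
\noindent{\it Step 3) Conclusion.} If $H_0^{N_0}(t)\ge(\alpha g+\eta_0)\ell$, then \eqref{lower} gives $H_0^N(t)\ge\alpha N+\eta_0\ell-o(\ell)$. Otherwise \eqref{reveal} gives $H_{N_0}^N(t\mid\tau)\ge\eta_0\ell/M=2\eta N$. Then \eqref{increase} and \eqref{lower} give $H_0^N(t)\ge(\alpha+\delta\eta)N-o(\ell)$. In both cases $H_0^N(t_\xi)\ge(\alpha+c)N$, for all $\xi$ and all large multiples $N$ of $C_2$. This contradicts the definition of $\alpha$. \qed

\section{Geometry of the Cantor set}\label{sec:B}

We now play Theorem \ref{thm:dim} against the inequality $2d<\min\{1,1/g\}$ from \eqref{gbound}. If $\pi_\omega$ nearly identifies two points of $\CC$, then these two points determine a large part of $\omega$, and there are too few pairs of points for this to be likely.

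\begin{proposition}\label{prop:inj}
For every $r_0>0$ there are $C,c>0$ such that, for all $r>0$,
\[
\PP\bigl(\exists\,q,q'\in\CC:\ |q-q'|\ge r_0,\ |\pi_\omega(q)-\pi_\omega(q')|\le r\bigr)\le Cr^c .
\]
In particular $\pi_\omega$ is almost surely injective on $\CC$.
\end{proposition}

\begin{proof}
Put $\varkappa=\min\{1,g\}$, so that $2dg<\varkappa$. Fix $\eps<(\varkappa-2dg)/10$ and a large block length $l>1/\eps$, and put $\varrho=2^{-(g-\eps)l}$. For $|\bu|=l$ define
\[
Z(\xi,\bu)=\log\#\{\bu'\in\{0,1\}^l:\ |b(\xi,\bu')-b(\xi,\bu)|\le\varrho\}.
\]
For every $\xi$ and every real number $h$,
\begin{equation}\label{kraft}
\sum_{\bu:\ |b(\xi,\bu)-h|\le\varrho/2}2^{-Z(\xi,\bu)}\le1 .
\end{equation}
Let $\bu$ be random and $b=b(\xi,\bu)$. Comparing each interval of the $\varrho$-grid with its triple, and using Jensen's inequality, we get $\E Z\le l-H(\lfloor b/\varrho\rfloor)+\log3$. By \eqref{cocycle}, \eqref{LD} and \eqref{ent}, $H(\lfloor b/\varrho\rfloor)\ge H(\lfloor t_\xi/\varrho\rfloor)-o(l)$. So Theorem \ref{thm:dim} gives, for large $l$ and all $\xi$,
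\begin{equation}\label{EZ}
\E Z\le(1-\varkappa+2\eps)l .
\end{equation}

It suffices to treat $r=2^{-gn}$ with $n=ml$ large. Start the chain at $\xi_*$ and cut $\omega$ into blocks $\bu_0,\bu_1,\dots$ of length $l$. Let $\xi_j$ be the state before $\bu_j$, and put $t_j=t(\xi_j,\sigma^{jl}\omega)$. Call $j$ \emph{regular} if $|t_j-b(\xi_j,\bu_j)|\le\varrho/4$.

\medskip
\noindent{\it Step 1) Typical sequences.} Fix $\eps'>0$, much smaller than $\eps$. Outside a set of probability $C2^{-cn}$, the following hold:
\begin{itemize}
\item[i)] $\sum_{j<m}Z(\xi_j,\bu_j)\le(1-\varkappa+3\eps)n$;
\item[ii)] $K(\xi_j,\sigma^{jl}\omega)\le2^{\eps'n}$ and $|a_{jl}|\ge2^{-gjl-\eps'n}$ for all $j\le m$;
\item[iii)] at most $\eps m$ of the indices $j<m$ are irregular.
\end{itemize}
Indeed, i) follows from \eqref{EZ} and Azuma's inequality, and ii) follows from \eqref{LD}.

For iii), call $\bu_j$ \emph{bad} if $|a(\xi_j,\bv)|>2^{-g|\bv|+\eps l/4}$ for some prefix $\bv$ of $\bu_j$. If $\bu_j$ is not bad, then $|a(\xi_j,\bu_j)|\le2^{-(g-\eps/4)l}$ and $|b(\xi_j,\bu_j)|\le C2^{\eps l/4}$. If it is bad, both bounds hold with an extra factor $2^{C_3l}$. Put $\eta=\eps/(8C_3)$. Suppose that for every $k\ge1$ at most $\eta k$ of the blocks $\bu_j,\dots,\bu_{j+k-1}$ are bad. Expanding $t_j$ by \eqref{cocycle} gives
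\[
|t_j-b(\xi_j,\bu_j)|\le C\sum_{k\ge1}2^{-gkl+3(k+1)\eps l/8}\le\varrho/4
\]
for large $l$. So each irregular $j$ begins an interval of blocks in which the proportion of bad blocks exceeds $\eta$.

By \eqref{LD}, a block is bad with conditional probability $o(1)$ as $l\to\infty$. By Azuma's inequality, outside an exponentially small set, for every $k\ge m$ at most $\eps\eta k/4$ of the first $k$ blocks are bad. The intervals that begin at irregular $j<m$ then lie in $[0,2m]$. Selecting them greedily from the left, we cover these $j$ by disjoint intervals of total length at most $\eps m$. This proves iii).

\medskip
\noindent{\it Step 2) A secant predicts the slopes.} Let $\omega$ satisfy i)--iii), and let $q,q'$ be as in the statement. By Lemma \ref{lem:moment}, we may replace $q,q'$ by points of a fixed $r$-net in $\CC$ of cardinality $C2^{dgn}$. Then $|q-q'|\ge r_0/2$ and $|\pi_\omega(q)-\pi_\omega(q')|\le2^{C\eps'n}r$.

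For $\eps m\le j\le(1-\eps)m$, let $(V_1,V_2)$ be the coordinates of $V=\Phi_{jl}q-\Phi_{jl}q'$ in the frame at $\xi_j$. By \eqref{cocycle} and Taylor's formula,
\[
|V_1-t_jV_2|\le2^{C\eps'n}\bigl(L_{jl}\,r+\theta^{jl}|V|\bigr).
\]
By Lemma \ref{lem:flat}\,c) and ii), $|V|\ge c\,2^{-C\eps'n}2^{-gjl}L_{jl}$. Hence
\[
|V_1-t_jV_2|\le C2^{C\eps'n}\bigl(2^{-g\eps n}+\theta^{\eps n}\bigr)|V| .
\]
Also $|t_j|\le2^{C\eps'n}$. For small $\eps'$ and large $n$, it follows that $h_j=V_1/V_2$ is within $\varrho/4$ of $t_j$. If $j$ is regular, then
\[
|b(\xi_j,\bu_j)-h_j|\le\varrho/2 .
\]
The number $h_j$ depends only on $q$, $q'$ and $\bu_0,\dots,\bu_{j-1}$.

\medskip
\noindent{\it Step 3) Counting.} Fix the net points $q,q'$ and the set $J$ of regular indices in $[\eps m,(1-\eps)m]$. Then $|J|\ge(1-4\eps)m$. Give a word $\bu_0\dots\bu_{m-1}$ arising in this way the weight
\[
\prod_{j\in J}2^{-Z(\xi_j,\bu_j)}\prod_{j\notin J}2^{-l}.
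\]
Summing over the blocks from last to first and using \eqref{kraft}, we see that the total weight is at most $1$. By i), each weight is at least $2^{-(1-\varkappa+7\eps)n}$. So these words have total probability at most $2^{-(\varkappa-7\eps)n}$. There are at most $C2^{2dgn}2^m$ choices of $q,q'$ and $J$, and $m<\eps n$. The resulting bound $C2^{-(\varkappa-2dg-8\eps)n}$ is a positive power of $r$.
\end{proof}

\begin{thmB}
There is a probability measure $\vartheta'$ on $[1,\infty)$ such that the following holds for every $F\in\Wl$.
\begin{itemize}
\item[1)] For $w$ uniformly distributed in $\{0,1\}^n$, the law of $\Gamma(w)$ converges weakly to $\vartheta'$. For $\nu_F$-almost every point, the sequence $\Gamma(w_1\dots w_n)$ is equidistributed with respect to $\vartheta'$.
\item[2)] There are $C,c>0$ such that, for all $n$ and all $D\ge1$,
\[
2^{-n}\#\{w\in\{0,1\}^n:\ \Gamma(w)>D\}\le CD^{-c}.
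\]
\item[3)] A polynomial rate is the best possible: $\vartheta'((D,\infty))\ge cD^{-1/2}$ for all $D\ge1$.
\end{itemize}
\end{thmB}

\begin{proof}
Let $\CC_0^*,\CC_1^*$ be the two halves of $\CC$, and let $w=\omega_n\dots\omega_1$. We use Proposition \ref{prop:pert} and the exponential convergence of $\CC_{R^nF}$. Outside a set of probability $C2^{-cn}$, the three numbers
\begin{equation}\label{three}
\diam\CC_{w0}/L_n,\qquad\diam\CC_{w1}/L_n,\qquad\dist(\CC_{w0},\CC_{w1})/L_n
\end{equation}
differ by $O(2^{-cn})$ from the corresponding diameters and distance of $\pi_\omega(\CC_0^*)$ and $\pi_\omega(\CC_1^*)$. By Proposition \ref{prop:inj} and \eqref{LD}, the latter three numbers lie in $[r,1/r]$ outside a set of probability $Cr^c$. So $\Gamma(\omega_n\dots\omega_1)$ converges almost surely to a finite limit $\Gamma_\infty(\omega)$ which does not depend on $F$. Part 1) follows as in Theorem A.

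The same estimates give 2) for $D\le2^{c_1n}$, if $c_1$ is small. Since $\Gamma(w)\le2^{Cn}$ for every $w$, part 2) then holds for all $D$, with a smaller exponent.

For 3), take $\omega=10^m\tau$, with $\tau$ in a set of probability at least $1/2$ on which $K$ is bounded. Let $q\in\CC_{10}$, so that $Tq\in\CC_{11}$. Since $|\Lambda^mq-\Lambda^mTq|\le C\mu^m$, formula \eqref{tox} gives
\[
|\pi_{0^m\tau}(q)-\pi_{0^m\tau}(Tq)|\le C(\mu/|\lambda|)^m\le C4^{-m}.
\]
The diameter of $\pi_{0^m\tau}(\CC_{10})$ has a positive limit as $m\to\infty$. So for large $m$ we have $\Gamma_\infty\ge c\,4^m$ with probability at least $2^{-m-2}$.
\end{proof}

We end with a dimension formula. Formulas of this kind are proved for self-affine measures in \cite{BHR}, and for nonlinear planar systems in \cite{LPTX} under a hypothesis of uniform non-conformality, which is not used here.

\begin{corollary}
For every $F\in\Wl$, the measure $\nu_F$ is exact dimensional, of dimension $1/|\chi_1|\in(0.33,\,0.414)$.
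\end{corollary}

\begin{proof}
We use the estimates in the proof of Theorem B, together with \eqref{LD} and the Borel--Cantelli lemma. For almost every point and all large $n$, the numbers \eqref{three} for $w=w_1\dots w_n$ lie between $n^{-C}$ and $n^C$, and $L_n=2^{\chi_1n+o(n)}$. So $\CC_{w_1\dots w_n}$ lies in a ball of radius $2^{\chi_1n+o(n)}$ about the point, and it contains the intersection of $\CC_F$ with another such ball. Its measure is $2^{-n}$. The numerical bounds follow from $\log|\lambda\mu|\le2\chi_1\le\log0.035$.
\end{proof}

\end{document}
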